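# Multipole-multipole gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the radiation generated at quadratic order by the interaction of any two multipole moments of an isolated system, within the multipolar post-Minkowskian algorithm in harmonic coordinates. The retarded integral is reduced to two integrals along complex lines, on which the interacting waves are free. This gives all the instantaneous and memory terms in the observable moments in closed form, for arbitrary multipolarities of mass or current type. Until now the instantaneous terms between radiating moments were known only case by case. As an application we complete the observable quadrupole moment, as a functional of the canonical moments, at the 4.5 post-Newtonian order.

## 1. Introduction

The field outside an isolated system is parametrized by canonical mass and current moments $M_L$ and $S_L$. A distant observer measures different moments, $U_L$ and $V_L$, because the multipolar waves scatter off one another on their way out. The multipolar post-Minkowskian (MPM) algorithm [1–3] relates the two sets order by order in $G$.

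The couplings to the conserved moments are well understood. The mass produces tails, which are known for every multipole [4,5]. The angular momentum produces local terms, which have recently been obtained for every multipole [6].

The coupling of two radiating moments is harder. Its non-local part is the memory, known for all multipolarities [4,7]. Its many instantaneous terms have been computed one interaction at a time. Blanchet [1] treated two quadrupoles and thereby completed $U_{ij}$ at the 2.5 post-Newtonian (2.5PN) order. Computer algebra extended the list to 3PN [8] and 3.5PN [9,10], and the result of [1] has been rederived in effective field theory [11]. Cubic interactions bring $U_{ij}$ to 4PN order [12,13]. At 4.5PN order the quartic tail is known [14], but to our knowledge the quadratic terms are not.

The main result of this paper is a closed formula, equations (6.1)–(6.3) with table 1, for **every** quadratic interaction between moments of rank at least one, in **every** observable moment. Together with the tails, it determines the whole radiation field at order $G^2$. We deduce the six missing 4.5PN interactions in $U_{ij}$ (table 2). We do not address the metric at finite distance, or the expression of the canonical moments in terms of the matter source.

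Several tools are borrowed. Evaluating a spherical integral by residues at complex momenta comes from unitarity methods [15], and the three-wave vertex is the familiar square of the Yang–Mills one [16]. We use the radiation-reaction gauge of [17], whose relevance to the quadrupole case was pointed out in [11]. The angular projection is Gordan's series for binary forms [18].

Section 2 recalls the algorithm, and section 3 analyses the structure of the far field. Sections 4 and 5 compute its two parts. Section 6 gives the observable moments. Integration formulas are collected in two appendices. We set $c=1$ until section 6 and follow the symmetric trace-free (STF) notation of [1].

## 2. Quadratic non-linearities in the external field

Write $h^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}-\eta^{\mu\nu}=Gh_1^{\mu\nu}+G^2h_2^{\mu\nu}+\dots$, with $h_1$ the canonical linear solution [3]. The moments are smooth, and constant in the remote past. The mass and the two dipoles are constant at all times. The source of $h_2$ is

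$$
\begin{aligned}
N^{\mu\nu}={}&-h^{\rho\sigma}\partial_{\rho\sigma}h^{\mu\nu}+\tfrac12\partial^\mu h_{\rho\sigma}\partial^\nu h^{\rho\sigma}-\tfrac14\partial^\mu h\,\partial^\nu h-2\partial^{(\mu}h_{\rho\sigma}\partial^\rho h^{\nu)\sigma}+\partial_\sigma h^{\mu\rho}(\partial^\sigma h^\nu_\rho+\partial_\rho h^{\nu\sigma})\\
&+\eta^{\mu\nu}\left[-\tfrac14\partial_\lambda h_{\rho\sigma}\partial^\lambda h^{\rho\sigma}+\tfrac18\partial_\rho h\,\partial^\rho h+\tfrac12\partial_\rho h_{\sigma\lambda}\partial^\sigma h^{\rho\lambda}\right].
\end{aligned}\tag{2.1}
$$

The algorithm of [1] sets $h_2=u_2+v_2$, where $u_2={\rm FP}_{B=0}\Box_R^{-1}[(r/r_0)^BN]$ and $v_2$ cancels the divergence $w_2^\mu=\partial_\nu u_2^{\mu\nu}$. With $\{A\}=r^{-1}A(t-r)$, the part of rank $\ell\ge2$ of these two fields is

$$
\begin{aligned}
w_2^0&=\partial_L\{A_L\},\qquad w_2^i=\partial_{iL}\{B_L\}+\partial_{L-1}\{C_{iL-1}\}+\varepsilon_{ijk}\partial_{jL-1}\{D_{kL-1}\},\\
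v_2^{00}&=0,\qquad v_2^{0i}=-\partial_{L-1}\{A_{iL-1}\},\\
v_2^{ij}&=2\delta_{ij}\partial_L\{B_L\}-6\partial_{L-1(i}\{B_{j)L-1}\}+\partial_{L-2}\{(\dot A+3\ddot B-C)_{ijL-2}\}-2\partial_{kL-2}\{\varepsilon_{km(i}D_{j)mL-2}\}.
\end{aligned}\tag{2.2}
$$

The parts of rank 0 and 1 contain spherical harmonics of degree at most 1 and do not radiate. Hence, if the components of $w_2$ contain harmonics of degree at most $d+1$, with $d\ge1$, those of $v_2$ contain harmonics of degree at most $d$.

We combine the moments as

$$
\tilde S_L=\frac{2\ell}{\ell+1}S_L,\qquad \mathcal M_L=M_L+i\tilde S_L,\qquad \mathcal U_L=U_L+i\frac{2\ell}{\ell+1}V_L .\tag{2.3}
$$

The problem is bilinear and causal. By Laplace transformation it suffices to treat two moments ($M$ or $\tilde S$) of ranks $a$ and $b$, equal to $z_1^a e^{s_1t}$ and $z_2^be^{s_2t}$. Here $z^a$ is the tensor power of a complex null vector. By analyticity we may take $s_1,s_2>0$; a stationary moment corresponds to $s_2=0$. Put $s=s_1+s_2$.

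The linear field of the first moment is $h_a=-4T_a(p_1)G_1$, where $G_1=e^{s_1(t-r)}/r$, $p_1=(s_1,\mathbf p_1)$, $\mathbf p_1=-\nabla$, and

$$
T_a^{\mu\nu}=\frac{(z_1\cdot\mathbf p_1)^{a-2}}{a!}J^{(\mu}J'^{\nu)},\qquad J=(z_1\cdot\mathbf p_1,\ s_1z_1).\tag{2.4}
$$

For a mass moment $J'=J$, and for a current moment $J'=(0,z_1\times\mathbf p_1)$. The field $h_b$ is defined likewise.

At infinity write $h_2\simeq-4r^{-1}e^{s(t-r)}\mathcal S(\mathbf n)$. Let $\mathbf e$ satisfy $\mathbf n\times\mathbf e=i\mathbf e$ and $\mathbf e\cdot\bar{\mathbf e}=2$. The quadratic parts of the observable moments are read from

$$
e_ie_j\mathcal S^{ij}=\sum_{\ell\ge2}\frac1{\ell!}\,\mathcal U_{ijL-2}\,e_ie_jn_{L-2}.\tag{2.5}
$$

With $k=s(1,\mathbf n)$, terms proportional to $k^\mu k^\nu$ are conserved and drop out of (2.5). They include the $\ln r/r$ term of harmonic coordinates [1], and we discard them throughout.

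Finally, let $\partial\xi^{\mu\nu}=2\partial^{(\mu}\xi^{\nu)}-\eta^{\mu\nu}\partial_\rho\xi^\rho$ with $\Box\xi=0$. The cross term of (2.1) between $\partial\xi$ and $h_b$ is [8]

$$
\Box\Omega+\partial\Delta,\qquad \Omega^{\mu\nu}=-\partial_\rho(\xi^\rho h_b^{\mu\nu})+2h_b^{\rho(\mu}\partial_\rho\xi^{\nu)},\qquad \Delta^\mu=-h_b^{\rho\sigma}\partial_{\rho\sigma}\xi^\mu.\tag{2.6}
$$

## 3. Structure of the quadratic field in the far zone

The cross term of (2.1) between $h_a$ and $h_b$ has the form $16\,\mathcal N(p_1,p_2)G_1G_2$, with $\mathcal N$ a polynomial. Expand $\mathcal N$ in harmonic polynomials of $\mathbf p_2$ and replace the factors $\mathbf p_2^2$ by $s_2^2$. Call the result $\hat{\mathcal N}$. This replacement does not change the source for $r>0$.

Appendix A shows that the amplitude of $u_2$ is $\mathcal S_{ab}+\mathcal S_{ba}$, where

$$
\mathcal S_{ab}=\frac2s\left\langle\frac{\hat{\mathcal N}(p_1,k-p_1)}{1-\mathbf n\cdot\mathbf n'}\right\rangle,\qquad p_1=s_1(1,\mathbf n').\tag{3.1}
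$$

The brackets denote the average over $\mathbf n'$. The value of the numerator at $\mathbf n'=\mathbf n$ is proportional to $k^\mu k^\nu$ and is understood to be subtracted.

Since $p_2^2=2ss_1(1-\mathbf n\cdot\mathbf n')$, equation (3.1) is the Fourier transform of the finite part of the source, divided by $16\pi$, in which $h_a$ is replaced by its regular part

$$
h_a^{\rm reg}=4s_1\langle T_a\,e^{-p_1\cdot x}\rangle .\tag{3.2}
$$

A stationary moment has no regular part, so we may assume $a\ge2$ in $\mathcal S_{ab}$. The term $v_2$ is linear in the divergence, so each piece of the amplitude can be completed separately.

We split $h_a^{\rm reg}=h_a'+\partial\xi$. Put $\Phi=(z_1\cdot\mathbf x)^a$, $\mathbf L=\mathbf x\times\nabla$ and

$$
\lambda=\frac{2(-1)^as_1^{2a-1}}{a!\,a(a-1)(2a-3)!!},\qquad\gamma=\frac1{2a-1},\qquad\sigma=\frac{(a+1)(a+2)}{(2a+1)(2a-1)}.\tag{3.3}
$$

Omitting the factor $e^{s_1t}$, let $\xi$ be the regular solution of $\Box\xi=0$ whose expansion begins

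$$
\begin{aligned}
\text{mass:}\quad&\xi^0=\lambda\gamma s_1\Phi,&&\boldsymbol\xi=\lambda\left[(1+\tfrac12\gamma s_1^2r^2)\nabla\Phi-\gamma s_1^2\,\mathbf x\,\Phi\right],\\
\text{current:}\quad&\xi^0=0,&&\boldsymbol\xi=\lambda\gamma s_1\mathbf L\Phi .
\end{aligned}\tag{3.4}
$$

Comparison with the Taylor series of (3.2) gives $h_a'=O(r^a)$. The leading terms are $h_a'^{00}=2\lambda\sigma s_1^2\Phi$ in the mass case and $h_a'^{0i}=\lambda\sigma s_1^2L_i\Phi/(a+1)$ in the current case. The plane-wave amplitude $T_a'(\mathbf n')$ of $h_a'$ therefore contains only harmonics of degree at least $a$. We treat $h_a'$ now and $\partial\xi$ in section 5.

By rotational invariance we can take $z_1=(1,i,0)$ and $z_2=(1,-i,0)$, since no coupling of $z_1^a$ with $z_2^b$ vanishes for this choice. Let $\zeta=\cos\theta$, $\mathbf n=(\sin\theta,0,\zeta)$ and $\mathbf e=(\zeta,-i,-\sin\theta)$. Let $\mathbf n'$ have polar cosine $\zeta'$ and azimuth $\varphi$.

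We integrate over $\varphi$ by residues in the disc $|e^{i\varphi}|<1$. The denominator of (3.1) has one zero there, which contributes $\hat{\mathcal N}/|\zeta'-\zeta|$ evaluated at $\mathbf n'=\mathbf n-(\zeta'-\zeta)\mathbf m/\sin\theta$. Here $\mathbf m=\mathbf e$ if $\zeta'>\zeta$, and $\mathbf m=\bar{\mathbf e}$ otherwise. Hence

$$
\mathcal S_{ab}=\frac1s\sum_{\mathbf m=\mathbf e,\bar{\mathbf e}}\int_0^{w_m}\frac{dw}{w}\,\mathcal N+\mathcal R,\qquad \mathbf p_1=s_1\mathbf n+w\mathbf m,\quad\mathbf p_2=s_2\mathbf n-w\mathbf m .\tag{3.5}
$$

The end point $w_m$ is the zero of $z_1\cdot\mathbf p_1$, and $\mathcal R$ comes from the pole at $e^{i\varphi}=0$. On both lines $p_1^2=p_2^2=0$. There $\hat{\mathcal N}=\mathcal N$ and $k_\nu\mathcal N^{\mu\nu}=0$.

The key fact is that, when continued to large $\zeta$,

$$
\mathcal R=O(\zeta^{\,b-a}).\tag{3.6}
$$

To prove it, write $\hat{\mathcal N}$ as a sum of terms $Y\,\Pi$. Here $Y(\mathbf n')$ is a harmonic occurring in $T_a'$, of degree at least $a$ and of azimuthal number at least $a-2\ge0$. The factor $\Pi$ is a polynomial in $(\mathbf n,\mathbf n')$ of total degree at most $b+2$. Put $n_\pm=n_1\pm in_2$. Near $e^{i\varphi}=0$,

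$$
\frac1{1-\mathbf n\cdot\mathbf n'}=-\frac{2}{n_+n'_-}\sum_{j\ge0}\left[\frac{2(1-\zeta\zeta')-n_-n'_+}{n_+n'_-}\right]^j .
$$

So $\Pi/(1-\mathbf n\cdot\mathbf n')$ is a series of monomials of total degree at most $b$, with negative powers of $n_+$ and $n'_-$ only. The residue selects the monomials whose azimuthal number in $\mathbf n'$ is opposite to that of $Y$. These cannot contain a negative power of $n'_-$, so they are polynomials in $\mathbf n'$. Their average against $Y$ vanishes unless their degree in $\mathbf n'$ is at least $a$. Their degree in $\mathbf n$ is then at most $b-a$, which proves (3.6).

The line integrals are conserved, so the divergence of $\mathcal S_{ab}$ is that of $\mathcal R$ and is $O(\zeta^{b-a+1})$. By (2.2), the corresponding amplitude of $v_2$ is $O(\zeta^d)$, with $d=\max(b-a,1)$.

Let $E^{\mu\nu}$ be the sum of this amplitude and $\mathcal R$. It is conserved, so in $e_ie_jE^{ij}$ we may replace $e$ by

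$$
\tilde e=e-\cot\theta\,(1,\mathbf n)=(-\cot\theta;\ 0,\,-i,\,-1/\sin\theta).\tag{3.7}
$$

This vector is bounded as $\zeta\to\infty$, so $e_ie_jE^{ij}=O(\zeta^d)$. On the other hand, the term of rank $\ell$ in (2.5) grows exactly like $\zeta^\ell$.

Therefore *the moments generated by $h_a'$ with $\ell>b-a$ are determined by the expansion of the line integrals at large $\zeta$.* Only the lowest moment, $\ell=b-a$, can receive a further term.

## 4. The multipole-multipole interaction

Consider free waves $T_a=\epsilon_1\epsilon_1$ and $T_b=\epsilon_2\epsilon_2$ with null transverse polarizations. Equation (2.1) gives

$$
e_ie_j\mathcal N^{ij}=-\mathcal Y^2,\qquad \mathcal Y(\epsilon_1,\epsilon_2)=(\epsilon_1\!\cdot\epsilon_2)(e\cdot p_1)+(e\cdot\epsilon_2)(\epsilon_1\!\cdot p_2)-(e\cdot\epsilon_1)(\epsilon_2\!\cdot p_1).\tag{4.1}
$$

By (2.6) this quantity is gauge invariant on the lines (3.5). We may thus use $T_a$ in place of $T_a'$, and replace it by $\frac14[T_a(m_1,m_1)\,mm+T_a(m,m)\,m_1m_1]$. We do the same for $T_b$ with $m_2$. Here

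$$
m_1=\bar m-\frac w{s_1}(-1,\mathbf n),\qquad m_2=\bar m+\frac w{s_2}(-1,\mathbf n).
$$

For $\mathbf m=\mathbf e$ the only non-zero vertex is $\mathcal Y(m_1,m_2)=-4ws^2/(s_1s_2)$. For $\mathbf m=\bar{\mathbf e}$ there are two, $\mathcal Y(m_1,m)=-4ws_2/s_1$ and $\mathcal Y(m,m_2)=-4ws_1/s_2$.

Let $\omega_a=1$ for a mass moment and $\omega_a=i$ for a current moment. From (2.4),

$$
T_a(e,e)=\omega_a\frac{s_1^2}{a!}(z_1\cdot\mathbf e)^2(z_1\cdot\mathbf p_1)^{a-2}
$$

on the first line. On the second line the same formula holds with $\bar\omega_a$ and $\bar{\mathbf e}$. There, using $(z\cdot\mathbf e)(z\cdot\bar{\mathbf e})=-(z\cdot\mathbf n)^2$, we also have

$$
T_a(m_1,m_1)=\omega_a\frac{(z_1\cdot\mathbf p_1)^{a+2}}{a!\,s_1^2(z_1\cdot\bar{\mathbf e})^2}.
$$

Consequently

$$
e_ie_j\mathcal N^{ij}=-\frac{w^2}{a!\,b!}\times\begin{cases}\omega_a\omega_b\,s^4(z_1\cdot\mathbf e)^2(z_2\cdot\mathbf e)^2(z_1\cdot\mathbf p_1)^{a-2}(z_2\cdot\mathbf p_2)^{b-2},&\mathbf m=\mathbf e,\\[4pt]
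\omega_a\bar\omega_b\dfrac{(z_2\cdot\bar{\mathbf e})^2}{(z_1\cdot\bar{\mathbf e})^2}(z_1\cdot\mathbf p_1)^{a+2}(z_2\cdot\mathbf p_2)^{b-2}+(a\leftrightarrow b),&\mathbf m=\bar{\mathbf e}.\end{cases}\tag{4.2}
$$

This remains valid in the limit $s_2\to0$, including the dipole case $b=1$.

Expanding the second factor in powers of $w$ reduces each line integral to beta functions:

$$
\int_0^{w_m}\! w\,dw\,(z_1\cdot\mathbf p_1)^\alpha(z_2\cdot\mathbf p_2)^\beta=\alpha!\,\beta!\sum_{\substack{p+q=\alpha+\beta+2\\ q\le\beta}}(\beta+1-q)\frac{s_1^ps_2^q}{p!\,q!}(z_1\cdot\mathbf n)^p(z_2\cdot\mathbf n)^q(z_1\cdot\mathbf m)^{\alpha-p}(z_2\cdot\mathbf m)^{\beta-q}.\tag{4.3}
$$

The amplitude $\mathcal S_{ba}$ gives the same summand for $q\ge\beta+2$, with weight $q-\beta-1$. The two amplitudes thus join into one sum over all $p,q\ge0$, with weight $|q-\beta-1|$. For a dipole with $\beta=-1$, only $q=0$ occurs, and $\beta!\,(\beta+1)$ is replaced by 1.

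It remains to project the monomials

$$
F_{pq}=(z_1\cdot\mathbf n)^p(z_1\cdot\mathbf m)^{a-p}(z_2\cdot\mathbf n)^q(z_2\cdot\mathbf m)^{b-q}
$$

on the multipoles. For $|a-b|\le\ell\le a+b$ put $K=a+b-\ell$, and define the coupling $[X_aY_b]_L$ of two STF tensors as follows. Contract $\lfloor K/2\rfloor$ indices of $X_a$ with indices of $Y_b$. If $K$ is odd, combine one more index of each as $\varepsilon_{ijk}X_jY_k$. Then take the STF part. Define also

$$
\eta_K=\begin{cases}(-2)^{K/2},&K\text{ even},\\ i(-2)^{(K-1)/2},&K\text{ odd},\end{cases}\qquad g_K=\frac{\binom{2a}K\binom{2b}K}{\binom{a+b+\ell+1}K},
$$

$$
Q_K(p,q)=\sum_{j=0}^K(-1)^{K-j}\binom Kj\frac{\binom pj\binom q{K-j}}{\binom{2a}j\binom{2b}{K-j}}.\tag{4.4}
$$

At fixed $p+q$, $Q_K$ is a Hahn polynomial of degree $K$ in $p$.

Normalize null vectors by $z\cdot\mathbf e=1$ and put $x=z\cdot\mathbf n$. Then

$$
z_1\cdot z_2=-\tfrac12(x_1-x_2)^2,\qquad z_3\cdot(z_1\times z_2)=\tfrac i2(x_1-x_2)(x_1-x_3)(x_2-x_3).
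$$

An STF tensor of rank $a$ becomes a binary form of degree $2a$, and for $\mathbf m=\mathbf e$ we have $F_{pq}=x_1^px_2^q$. Gordan's series [18] expands this product as the sum over $K$ of $g_K(x_1-x_2)^K$ times the polarized $K$th transvectant. That transvectant is $Q_K(p,q)\,x^{p+q-K}$. For $p+q=a+b-2$, $p\le2a$ and $q\le2b$, this means

$$
F_{pq}=\sum_\ell\eta_Kg_KQ_K(p,q)\,[z_1^az_2^b]_{ijL-2}\,e_ie_jn_{L-2}.\tag{4.5}
$$

For $\mathbf m=\bar{\mathbf e}$ and $p+q=a+b+2$, the same formula holds with $\bar\eta_K$, because $(z\cdot\mathbf n)^{\ell+2}(z\cdot\bar{\mathbf e})^{-2}=(z\cdot\mathbf n)^{\ell-2}(z\cdot\mathbf e)^2$.

If $p>2a$ or $q>2b$, the monomial is singular on the sphere, but section 3 requires only its expansion at large $\zeta$. At fixed $p+q$, it depends on $p$ only through $[(\zeta-1)/(\zeta+1)]^{\pm p}$. The coefficient of rank $a+b-K$ in that expansion is therefore a polynomial in $p$ of degree at most $K$.

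The number of regular values of $p$ equals the number of allowed ranks $\ell\ge2$, so it exceeds $K$. The polynomial is thus fixed by (4.5), and the coefficients in (4.5) hold for all $p$ and $q$.

## 5. The local terms

Two contributions remain. We shall find that both are local redefinitions $\delta M_L$, $\delta\tilde S_L$ of the canonical moments.

The first comes from $\partial\xi$, whose source is (2.6). If the finite part commuted with derivatives, $\Box\Omega$ would drop out at $k^2=0$ and $\partial\Delta$ would give a pure gauge. Only the commutator contributes, and it is a source supported at $r=0$.

The moments of a point source $\tau^{\mu\nu}$, completed by $v_2$, are $\int d^3x\,H_{\mu\nu}\tau^{\mu\nu}$ [19]. Here $H$ is the regular solution (B.1), which has no overlap with the terms (2.2). Green's identity on a small sphere then gives the moment, contracted with a null tensor $z_3^\ell$, as

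$$
\frac14\sum_d(2d+1)\left\langle H^{[d]}_{\mu\nu}\,\Omega^{\mu\nu}_{[-d-1]}\right\rangle .\tag{5.1}
$$

The labels in square brackets denote degrees of homogeneity in $\mathbf x$. The surface term from $\partial\Delta$ vanishes, as shown in appendix B.

The result is a homogeneous polynomial in $s_1,s_2$ of degree $a+b+1-\ell$. It contains the factor $s_1^{2a-1}$ of $\lambda$. Hence it vanishes unless $b\ge a+\ell-2$. Appendix B evaluates it.

The second contribution is the coefficient of $\zeta^{b-a}$ in $e_ie_jE^{ij}$, needed when $\ell=b-a$. By the proof of (3.6), it involves only the $O(r^a)$ part of $h_a'$ and the terms of top degree in $\Pi$. All time derivatives can therefore be dropped.

Write the resulting stationary fields as $h^{00}=-4U$ and $h^{0i}=-4U_i$, with ${\rm curl}\,\mathbf U=\nabla\chi$. For mass moments,

$$
U_a=-\tfrac12\lambda\sigma s_1^2\Phi,\qquad U_b=\frac{(-z_2\cdot\nabla)^b}{b!}\frac1r .
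$$

For current moments, $\chi_a$ and $\chi_b$ are $-\frac12$ times these same functions. Equation (2.1) gives

$$
\begin{aligned}
N^{00}+N^{ii}&=\nabla^2\left(-16U_aU_b+32\,\mathbf U_a\cdot\mathbf U_b-32\chi_a\chi_b\right),\\
N^{0i}&=16\left(\nabla U_a\times\nabla\chi_b+\nabla U_b\times\nabla\chi_a\right)_i .
\end{aligned}\tag{5.2}
$$

No other components are needed. Indeed, by (3.7) and conservation, the leading term of $e_ie_jE^{ij}$ is $-(E^{00}+E^{ii})\pm2E^{02}$. The term $v_2$ leaves $E^{00}+E^{ii}$ unchanged, and its $0i$ components are fixed at this order by the divergence of $\mathcal R^{0i}$.

The first line of (5.2) is a Laplacian, so (5.1) applies to it. In the projection on rank $\ell$ one can replace $\mathbf U_a\cdot\mathbf U_b$ by $-\frac{a(b+1)}{(a+1)b}\chi_a\chi_b$. This follows from $\mathbf U_a=-\mathbf L\chi_a/(a+1)$ and $\mathbf U_b=\mathbf L\chi_b/b$.

For the second line, take $a$ of mass type and $b$ of current type, and put $P=-(z_2\cdot\mathbf p_2)^b/(2\,b!)$. The transform of $N^{0i}/16\pi$ is

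$$
-4U_a\left[\frac{\mathbf p_1\times\mathbf k}{p_2^2}P-\frac{\mathbf p_1\times\partial_{\mathbf p_2}P}{2b+1}\right].
$$

Only the terms of degree $a$ in $\mathbf p_1$ count, and they contain a factor $z_2\cdot\mathbf k$. At leading order $p_2^2=-2\mathbf k\cdot\mathbf p_1$. Also, $(z_2\cdot\mathbf k)\,\mathbf p_1\times\mathbf k=(\mathbf k\cdot\mathbf p_1)\,z_2\times\mathbf k$ up to a vector along $\mathbf k$, which does not contribute. The denominator therefore cancels, leaving a point source with

$$
\delta S_Lz_3^L=-\left[\frac{\ell+1}\ell+\frac{2a}{2b+1}\right]U_a(z_2)\,(z_2\cdot z_3)^\ell.\tag{5.3}
$$

Exchanging the two types reverses the sign.

Adding the two contributions, each ordered pair of moments $X_a,Y_b$ with $a\ge2$ gives

$$
\delta M_L\ \text{ or }\ \delta\tilde S_L=\lambda\,\frac{2\ell+1}{2b+1}\,C\,[X_aY_b]_L .\tag{5.4}
$$

Here $s_1$ and $s_2$ act as time derivatives on $X_a$ and $Y_b$. The non-zero coefficients $C$ are listed in table 1.

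**Table 1.** The coefficients $C$ in (5.4), with $\nu=2\ell/(\ell+1)$ and $\rho_j=(2b+1)/(2b+1-2j)$. The letter $S$ stands for $\tilde S$. The terms in $\sigma$ come from (5.2), and the others from the gauge vector.

| $b$ | $X\,Y\to$ | $C$ |
|---|---|---|
| $a+\ell-2$ | $MM\to M$ | $-\frac{a\ell(2\ell-1)}{2b+3}$ |
| | $MS\to S$ | $-\frac{a\ell(2\ell-1)}{2b+3}\,\frac{(\ell+1-2a)(b+2)}{(\ell+1)b}$ |
| $a+\ell-1$ | $SM\to M$ | $a\ell\gamma s_1$ |
| | $SS\to S$ | $a\ell^2\gamma s_1/b$ |
| | $MM\to S$ | $\nu a\left[s_1+\frac{\rho_1s_2}b\left(a-2+\frac{2a}{2b+1}\right)\right]$ |
| | $MS\to M$ | $\frac{2a\ell}b\left[\frac{as}{\ell+1}-a\gamma s_1-\frac{(a-1)\rho_1s_2}{b-1}\right]$ |
| $a+\ell$ | $MM\to M$ | $\gamma s_1[(b-4)s_1+s]-\frac{as_2^2}{2b-1}+\frac{4ass_1}{\ell+1}+\frac{4a\rho_1s_2}b\left[\frac s{\ell+1}\left(a-1+\frac1{2b+1}\right)-a\gamma s_1\right]-\frac{2a(a-1)\rho_2s_2^2}{b(b-1)}+2\sigma s_1^2$ |
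| | $SS\to M$ | $\frac{a(b+1)\gamma s_1}b\left[s_1+\frac{(a-1)\rho_1s_2}{b-1}\right]+\left[1+\frac{a(b+1)}{(a+1)b}\right]\sigma s_1^2$ |
| | $SM\to S$ | $-\nu a\gamma s_1\left[s_1+\frac{(a-1)\rho_1s_2}b\right]-\frac{a+b+1}{\ell+1}\sigma s_1^2$ |
| | $MS\to S$ | $\frac{\nu(b+1)}{2b}\Big\{\gamma s_1[(b-1)s_1+s_2]-\frac{as_2^2}{2b-1}+\frac{ass_1}{\ell+2}+\frac{a\rho_1s_2}{b-1}\left[\frac s{\ell+2}\left(a-1+\frac3{2b+1}\right)-\gamma s_1\right]\Big\}+\frac{a+b+1}{\ell+1}\sigma s_1^2$ |

## 6. The observable moments

We now collect (4.2)–(4.5) and (5.4) and return to the time domain. For every $\ell\ge2$, at retarded time $u$,

$$
\mathcal U_L=\mathcal M_L^{(\ell)}+\mathcal U_L^{\rm tail}+G\left[\mathcal A_L+\mathcal B_L+\frac{d^\ell}{du^\ell}\left(\delta M_L+i\,\delta\tilde S_L\right)\right]+O(G^2).\tag{6.1}
$$

Here $\mathcal U_L^{\rm tail}$ is the known coupling to the mass [4,5], the last term in brackets is the sum of the terms (5.4), and

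$$
\mathcal A_L=-\frac{\ell!}2\frac{d^3}{du^3}\sum_{a,b}\frac{\eta_Kg_K}{a(a-1)b(b-1)}\sum_{p+q=a+b-2}|q-b+1|\,\frac{Q_K(p,q)}{p!\,q!}\left[\mathcal M_a^{(p)}\mathcal M_b^{(q)}\right]_L,\tag{6.2}
$$

$$
\mathcal B_L=-\ell!\int_{-\infty}^udu'\sum_{a,b}\frac{\bar\eta_Kg_K(a+1)(a+2)}{b(b-1)}\sum_{p+q=a+b+2}|q-b+1|\,\frac{Q_K(p,q)}{p!\,q!}\left[\mathcal M_a^{(p)}\bar{\mathcal M}_b^{(q)}\right]_L .\tag{6.3}
$$

The sums run over ordered pairs $a,b\ge1$ with $|a-b|\le\ell\le a+b$, omitting $a=b=1$. Dipoles appear only undifferentiated. For $b=1$ the ratio $|q-b+1|/(b-1)$ is to be read as 1. For $a=1$ in (6.2), so is $|q-b+1|/(a-1)$.

The powers of $c$ in the quadratic terms are restored by $S\to S/c$, $V\to V/c$ and $G\to G/c^{K+3}$. Note that products $\bar{\mathcal M}\bar{\mathcal M}$ enter $\mathcal U_L$ only through the local terms (5.4).

As an example, take two mass quadrupoles and $\ell=2$. Multiply by $s$ and list the coefficients of $s_1^6,s_1^5s_2,\dots,s_2^6$. The three terms in the brackets of (6.1) give

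$$
\tfrac17(1,4,7,8,7,4,1)+\tfrac17(6,10,4,-4,4,10,6)-\tfrac67(1,3,3,2,3,3,1).
$$

The sum is $s\cdot\frac17(1,-5,-2,-2,-5,1)-\frac47s_1^3s_2^3$. Halving it, since the two moments are identical, we obtain

$$
-\tfrac27\int M^{(3)}_{k\langle i}M^{(3)}_{j\rangle k}+\tfrac17M^{(5)}_{k\langle i}M_{j\rangle k}-\tfrac57M^{(4)}_{k\langle i}M^{(1)}_{j\rangle k}-\tfrac27M^{(3)}_{k\langle i}M^{(2)}_{j\rangle k},
$$

which is equation (5.9a) of [1].

In the same way, by hand, we have recovered:

- the other two quadrupole-quadrupole results of [1];
- the quadratic terms other than tails in $U_{ij}$ through 3.5PN order, and in $V_{ij}$ through 2.5PN order [10];
- the terms $M_2\times M_3$ in $U_{ijk}$, and $M_2\times S_3$ and $M_2\times M_4$ in $V_{ijk}$ [10].

These comparisons test six of the ten entries of table 1. We have no published value for $SS\to S$ or for the last three entries. As a partial check, setting $a=1$ in the bracketed expressions for $\xi$ gives, at lowest orders in $s_1$, a translation, a boost or a rotation. The corresponding terms of table 1 then commute with $\mathcal M_L\to e^{i\alpha}\mathcal M_L$, as they must.

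A check for all $\ell$ is provided by the mass dipole. The coefficient of $M_{\langle i_\ell}M^{(\ell+1)}_{L-1\rangle}$ in $U_L$ comes out as

$$
-2-\frac{16}{\ell^2-4}+\frac8{\ell^2-1}=-2\ell(\kappa_\ell-\kappa_{\ell-1}),\qquad\kappa_\ell=\frac{2\ell^2+5\ell+4}{\ell(\ell+1)(\ell+2)}+\sum_{j=1}^{\ell-2}\frac1j .
$$

The $\kappa_\ell$ are the tail constants of [5], and this is the value expected from shifting the origin in the tail formula.

Finally we turn to $U_{ij}$ at 4.5PN order, in the mass-centred frame. By dimensional analysis, a product of $n$ moments of ranks $\ell_j$, of which $n_S$ are of current type, enters at order $c^{-N}$ with

$$
N=3(n-1)+\sum\ell_j+n_S-2 .
$$

Parity requires $\sum\ell_j+n_S$ to be even, and angular momentum requires $\sum\ell_j\ge2$. The order $N=9$ therefore contains only the quartic tail $M^3\times M_{ij}$ of [14] and six quadratic interactions. Evaluating (6.1) for the latter and integrating by parts, we find

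$$
U_{ij}=U_{ij}^{\rm 4PN}+U_{ij}^{M^3\times M_{ij}}+\frac G{c^9}\sum_{X_aY_b}f\left\{c_{\rm mem}\int_{-\infty}^u\!du'\,[X_a^{(a+1)}Y_b^{(b+1)}]_{ij}+\sum_qc_q\,[X_a^{(a+b+1-q)}Y_b^{(q)}]_{ij}\right\}+O(c^{-10}).\tag{6.4}
$$

Here $U_{ij}^{\rm 4PN}$ is the complete 4PN expression [12,13], and the coefficients are given in table 2.

**Table 2.** The 4.5PN quadratic interactions in (6.4). Here $S$ is the ordinary current moment, and coefficients $c_q$ not listed are zero. Only the free indices $i,j$ are STF-projected.

| $[X_aY_b]_{ij}$ | $f$ | $c_{\rm mem}$ | $c_0,c_1,\dots$ |
|---|---|---|---|
| $M_{klm\langle i}M_{j\rangle klm}$ | $1/498960$ | $40$ | $434,\ -259,\ -476,\ 126,\ -31$ |
| $M_{klm}M_{ijklm}$ | $1/7484400$ | $1260$ | $-157680,\ -606574,\ -780822,\ -378627,\ -48589,\ -240,\ -834,\ 513,\ -477,\ 306$ |
| $S_{kl\langle i}S_{j\rangle kl}$ | $5/1008$ | $0$ | $-19,\ -8,\ 6,\ -5$ |
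| $S_{kl}S_{ijkl}$ | $2/8505$ | $60$ | $-1554,\ -1928,\ 591,\ 885,\ -10,\ -24,\ 27,\ -19$ |
| $\varepsilon_{kl\langle i}M_{kmn}S_{j\rangle lmn}$ | $1/42525$ | $120$ | $-2058,\ -3709,\ -1614,\ -168,\ -95,\ -3,\ 36,\ -14,\ -3$ |
| $\varepsilon_{kl\langle i}S_{kmn}M_{j\rangle lmn}$ | $1/45360$ | $-120$ | $462,\ 231,\ -594,\ -168,\ 125,\ 57,\ -24,\ 6,\ -3$ |

## Appendix A. Formulas for the finite part of the retarded integral

The amplitude of $u_2$ is ${\rm FP}\int d^3x\,r^Be^{\mathbf k\cdot\mathbf x}N/16\pi$, with the time dependence removed, in the limit $\mathbf k\to s\mathbf n$. After harmonic decomposition it is a sum of integrals

$$
I(B)=\int d^3x\,r^Be^{\mathbf k\cdot\mathbf x}\,P_1(-\nabla)G_1\,P_2(-\nabla)G_2,\qquad|\mathbf k|<s,
$$

where $P_1,P_2$ are harmonic polynomials of degrees $d_1,d_2$. We use

$$
G_1=\int_0^\infty\frac{d\alpha_1}{\sqrt{4\pi}\,\alpha_1^{3/2}}\,e^{-\alpha_1s_1^2-r^2/4\alpha_1},\qquad P_1(-\nabla)e^{-r^2/4\alpha_1}=P_1\!\left(\frac{\mathbf x}{2\alpha_1}\right)e^{-r^2/4\alpha_1},
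$$

and the same for $G_2$. Put $\alpha_1=\alpha(1-\tau)$ and $\alpha_2=\alpha\tau$.

The $\mathbf x$ integral is a series in the powers $[\alpha\tau(1-\tau)]^{j+(3+B)/2}$. The triangle inequality for harmonics imposes $j\ge\max(d_1,d_2)$, so the $\tau$ integral converges at $B=0$. The $\alpha$ integral involves half-integer powers of $\alpha$ at $B=0$, so it has no pole there.

We may therefore set $B=0$ in the Gaussian integral, and do the $\alpha$ integral by analytic continuation. We generate the derivatives by moving the centres of $G_1,G_2$ to $\mathbf y_1,\mathbf y_2$, and put $\mathbf y=\mathbf y_1-\mathbf y_2$. Using $\Gamma(\frac12-j)=(-4)^jj!\sqrt\pi/(2j)!$, we get

$$
I(0)=2\pi\,P_1(\partial_{\mathbf y_1})P_2(\partial_{\mathbf y_2})\int_0^1d\tau\,e^{\mathbf k\cdot[\tau\mathbf y_1+(1-\tau)\mathbf y_2]}\,\frac{\cosh\Lambda|\mathbf y|}\Lambda\bigg|_{\mathbf y_1=\mathbf y_2=0},\tag{A.1}
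$$

with $\Lambda^2=(1-\tau)s_1^2+\tau s_2^2-\tau(1-\tau)\mathbf k^2$.

When $\mathbf k\to s\mathbf n$ we have $\Lambda\to|s_1-\tau s|$. The integral diverges logarithmically, with coefficient proportional to $P_1(s_1\mathbf n)P_2(s_2\mathbf n)$. In the full source this is the discarded $k^\mu k^\nu$ term, and we subtract it. On the range $\tau<s_1/s$ we then use

$$
\int_0^{s_1}\frac{d\Lambda}\Lambda\left(e^{-\Lambda\mathbf n\cdot\mathbf y}\cosh\Lambda|\mathbf y|-1\right)=\left\langle\frac{e^{s_1(\mathbf n'-\mathbf n)\cdot\mathbf y}-1}{1-\mathbf n\cdot\mathbf n'}\right\rangle.\tag{A.2}
$$

To prove (A.2), differentiate with respect to $s_1$ and integrate by parts on the sphere, where the Laplacian of $\ln(1-\mathbf n\cdot\mathbf n')$ is $4\pi\delta-1$. Inserting (A.2) into (A.1) gives (3.1). The range $\tau>s_1/s$ gives $\mathcal S_{ba}$.

## Appendix B. The contribution of the gauge vector

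Let $\Psi=(z_3\cdot\mathbf x)^\ell$ and $\mathbf R=-\mathbf L\Psi/\ell$. Let $\phi_\ell=1+s^2r^2/(4\ell+6)+\dots$ be the regular radial function of order $\ell$, and let a hat denote the harmonic part of a polynomial. Omitting the factor $e^{-st}$, the fields that extract $M_Lz_3^L$ and $S_Lz_3^L$ are [19]

$$
\begin{aligned}
M:\quad&H_{00}=\Psi\phi_\ell,\qquad H_{0i}=-\frac{2(2\ell+1)s}{(\ell+1)(2\ell+3)}\widehat{x_i\Psi}\,\phi_{\ell+1},\\
&H_{ij}=\delta_{ij}H_{00}+\frac{2(2\ell+1)s^2}{(\ell+1)(\ell+2)(2\ell+5)}\widehat{x_ix_j\Psi}\,\phi_{\ell+2};\\
S:\quad&H_{00}=0,\qquad H_{0i}=\tfrac12R_i\phi_\ell,\qquad H_{ij}=-\frac{(2\ell+1)s}{(\ell+2)(2\ell+3)}\widehat{x_{(i}R_{j)}}\,\phi_{\ell+1}.
\end{aligned}\tag{B.1}
$$

The components of $h_b$ are sums of waves

$$
P_n(-\nabla)G_2=(2n-1)!!\,\frac{P_n(\mathbf x)}{r^{2n+1}}\left[1-\frac{s_2^2r^2}{2(2n-1)}+\dots\right]+\text{regular},
$$

with $P_n$ harmonic of degree $n$. In both cases of (B.1), $x^i(H_{i\nu}-\frac12\eta_{i\nu}H^\rho_\rho)$ is divisible by $r^2$. The surface term from $\partial\Delta$ therefore pairs $P_n$ with a polynomial of degree less than $n$, and vanishes.

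Insert (2.6) into (5.1) and integrate the divergence by parts. For a polynomial $f$ of degree $n$, $\langle P_nf\rangle=P_n(\nabla)f/(2n+1)!!$. For degree $n+2$, $\langle P_nf\rangle=P_n(\nabla)\nabla^2f/[2(2n+3)!!]$. Hence (5.1) equals

$$
-\sum_{n,d}\frac{2d+1}{2n+1}\,T_{b[n]}^{\mu\nu}(\nabla)\,\mathcal V_{\mu\nu}\Big|_{\mathbf x=0},\qquad\mathcal V=\mathcal L_\xi H^{[d]}-\left(\frac{\nabla^2}{2n+3}-\frac{s_2^2}{2n-1}\right)\left(\mathbf x\cdot\boldsymbol\xi\,H^{[d]}\right).\tag{B.2}
$$

Here $\mathcal L_\xi$ is the space-time Lie derivative, and $T_{b[n]}$ is the part of (2.4) of degree $n$.

Acting with $T_{b[n]}$ amounts to evaluating the degree-$n$ part of $\mathcal V$ at the null point $\mathbf x=z_2$, in the following combinations:

| type of $b$ | $n=b$ | $n=b-1$ | $n=b-2$ |
|---|---|---|---|
| mass | $\mathcal V_{00}$ | $\frac{2s_2}bx_i\mathcal V_{0i}$ | $\frac{s_2^2}{b(b-1)}x_ix_j\mathcal V_{ij}$ |
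| current | $\frac1bL_i\mathcal V_{0i}$ | $\frac{s_2}{b(b-1)}L_j(x_i\mathcal V_{ij})$ | 0 |

At that point the invariant $\mathcal I=[z_1^az_2^b]_Lz_3^L$ equals $\Phi\Psi$, $\mathbf x\cdot(\nabla\Psi\times\nabla\Phi)/a\ell$ or $\nabla\Phi\cdot\nabla\Psi/a\ell$, according as $a+\ell-b=0$, 1 or 2. For $f$ homogeneous of degree $j$, we also have $\nabla^2(r^2f)=(4j+6)f$ there.

The remaining identities needed are

$$
{\rm curl}\,\mathbf R=\frac{\ell+1}\ell\nabla\Psi,\qquad{\rm curl}\,\widehat{\mathbf x\Psi}=-\frac{2\ell+3}{2\ell+1}\mathbf L\Psi,
$$

$$
x_i\widehat{x_i\Psi}=\frac{\ell+1}{2\ell+1}r^2\Psi,\qquad x_i\widehat{x_{(i}R_{j)}}=\frac{\ell+2}{4\ell+2}r^2R_j,
$$

$$
\mathbf L\cdot(\Phi\mathbf R)=(a+\ell+1)\Phi\Psi-\frac{r^2}\ell\nabla\Phi\cdot\nabla\Psi,\qquad\mathbf L\cdot(\Psi\mathbf L\Phi)=-a(a+\ell+1)\Phi\Psi+r^2\nabla\Phi\cdot\nabla\Psi .
$$

For a spatial one-form $\mathbf A$ with $\mathbf B={\rm curl}\,\mathbf A$,

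$$
\mathbf L\cdot\mathcal L_{\boldsymbol\xi}\mathbf A=\boldsymbol\xi\cdot\nabla(\mathbf x\cdot\mathbf B)-\mathbf B\cdot\nabla(\mathbf x\cdot\boldsymbol\xi)+(\mathbf x\cdot\mathbf B)\,{\rm div}\,\boldsymbol\xi .
$$

The terms of table 1 are displayed so that each can be traced to one pair $(n,d)$. A factor $\rho_j$ marks $n=b-j$. A factor $s/(\ell+1)$ or $s/(\ell+2)$ marks $d=\ell+1$. The terms with $d=\ell+2$ cancel between the two parts of $\mathcal V$. Results for $\delta S_L$ are multiplied by $\nu$.

We detail three entries, in units of $\lambda\mathcal I$ and before the weight $-(2d+1)/(2n+1)$.

*$MM\to M$, $b=a+\ell-2$.* Only $(n,d)=(b,\ell)$ occurs. We have $\mathcal V_{00}/\lambda=\nabla\Phi\cdot\nabla\Psi-a\nabla^2(\Phi\Psi)/(2b+3)$, which gives $a\ell(2\ell-1)/(2b+3)$.

*$MS\to M$, $b=a+\ell-1$.* There are three terms.

- For $(b,\ell)$, $\mathcal V_{0i}=\lambda(1+\gamma)s_1\Psi\partial_i\Phi$ gives $2a^2\ell\gamma s_1/b$.
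- For $(b,\ell+1)$, the two parts of $\mathcal V_{0i}$ give $\frac{2a^2\ell s}{b(\ell+1)}\left[-1+\frac2{2\ell+3}\right]$.
- For $(b-1,\ell)$, the term $2\lambda\Psi\partial_{ij}\Phi$ of $\mathcal V_{ij}$ gives $2a(a-1)\ell s_2/[b(b-1)]$.

*$SS\to M$, $b=a+\ell$.* Here $\mathbf x\cdot\boldsymbol\xi=0$, and $\mathbf L\cdot(\Psi\boldsymbol\xi)$ equals $-a(b+1)\gamma s_1$.

- For $(b,\ell)$, $\mathcal V_{0i}=s_1\Psi\xi_i$ gives $-a(b+1)\gamma s_1^2/b$.
- For $(b-1,\ell)$, $x_i\mathcal V_{ij}$ reduces to $(a-1)\Psi\xi_j$ and gives $-a(a-1)(b+1)\gamma s_1s_2/[b(b-1)]$.
- The term $(b,\ell+1)$ vanishes, because $\boldsymbol\xi$ and the curl of $H_{0i}$ are both tangential.
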